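\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\begin{document}

\title{The length of Hall's ray in the quadratic Lagrange spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the quadratic Lagrange spectrum of a real quadratic number contains $[0,10^{-24}(B+2)^{-4}]$ whenever the partial quotients in its period are at most $B$, however long the period is. We also show that the order $B^{-4}$ is best possible.
\end{abstract}

\maketitle

\section{Introduction}

For an irrational number $\alpha$, put
$$L(\alpha)=\liminf_{q\to\infty}\ \min_{p\in\mathbb Z}\ q|q\alpha-p|.$$
Dirichlet's theorem gives $L(\alpha)\le1$, and Hurwitz's theorem gives $L(\alpha)\le1/\sqrt5$. The values of $L$ form the classical Lagrange spectrum. Hall \cite{h} proved in 1947 that this set contains an interval starting at $0$, now called Hall's ray. Its exact length was found by Freiman in 1975; see \cite{cf}.

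Parkkonen and Paulin \cite{pp} introduced an analogue in which the approximants are quadratic. Let $\alpha$ be a real quadratic irrational, let $^\sigma$ denote Galois conjugation, and put $\Theta_\alpha=PSL(2,\mathbb Z)\{\alpha,\alpha^\sigma\}$. The quadratic Lagrange spectrum $Sp_\alpha$ consists of the numbers
$$c_\alpha\xi=\liminf_{\beta\in\Theta_\alpha,\ |\beta-\beta^\sigma|\to0}\frac{2|\xi-\beta|}{|\beta-\beta^\sigma|},\qquad \xi\in\mathbb R\setminus(\mathbb Q\cup\Theta_\alpha).$$
It is compact \cite{pp}, and its maximum $K_\alpha$ is the Hurwitz constant of $\alpha$. Bugeaud \cite{bu} found that $K_\alpha=3/\sqrt5-1$ for the golden ratio, and Pejkovi\'c \cite{pe} proved that no $K_\alpha$ is larger. Versions over function fields are studied in \cite{bu2,pp2}.

Let $s$ be the length of the period of the continued fraction of $\alpha$, and let $b(\alpha)$ be the largest partial quotient in the period. Lin \cite{lin} proved that $Sp_\alpha$ has a Hall's ray. More precisely, $[0,\psi]\subset Sp_\alpha$ for
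$$\psi=72^{-2}B_0^{-s(6n+6)-4},$$
where $B_0=b(\alpha)+2$ and $n$ is least with $2^{(n-1)s}>1327104\,B_0^{2s+8}$. To our knowledge this has remained the best general bound. It is smaller than $B_0^{-12s\log_2B_0}$. Our first theorem removes the dependence on $s$ and makes the dependence on $b(\alpha)$ polynomial.

\begin{theorem}\label{main1}
Every real quadratic irrational $\alpha$ satisfies
$$[0,\,10^{-24}L(\alpha)^4]\subset Sp_\alpha .$$
In particular, $[0,10^{-24}(B+2)^{-4}]\subset Sp_\alpha$ if $b(\alpha)\le B$.
\end{theorem}

Since $\psi<B_0^{-216}$ and $10^{-24}B_0^{-4}>B_0^{-55}$, this interval is longer than Lin's for every $\alpha$. Our second theorem shows that only the constant can be improved.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that, for every $B\ge1$, some real quadratic irrational $\alpha$ satisfies
$$b(\alpha)\le B\qquad\text{and}\qquad[0,CB^{-4}]\not\subset Sp_\alpha.$$
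\end{theorem}

Thus, if $[0,\Psi_\alpha]$ is the maximal Hall's ray of $Sp_\alpha$, then
$$\inf_{b(\alpha)\le B}\Psi_\alpha\asymp B^{-4}.$$

\begin{remark}
One always has $K_\alpha\ge L(\alpha)^2$ (see Section 2). So for large $B$ the spectra in Theorem \ref{main2} have a gap far below their maximum, and $\inf_\alpha\Psi_\alpha/K_\alpha=0$.
\end{remark}

\begin{remark}
The optimality concerns the worst $\alpha$ with $b(\alpha)\le B$. We do not determine $\Psi_\alpha$ for an individual $\alpha$, and we have not optimized the constants.
\end{remark}

Some ideas in the proofs come from earlier work. The use of cross-ratios is due to Parkkonen and Paulin \cite{pp}, and their construction in \cite{pp2} also starts from a highest geodesic of the orbit. Like Lin \cite{lin}, we solve an equation $y=f(x)$ by improving $x$ and $y$ in turn, and then concatenate approximate solutions. That an alternating procedure can produce large partial quotients on both sides was shown by Shulga \cite{sh} for the equation $x+y=c$; see also \cite{gn}.

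Section 2 collects notation and three lemmas. Theorem \ref{main1} is proved in Section 3, and Theorem \ref{main2} in Section 4.

\section{Preliminaries}

We use the standard theory of continued fractions $[a_0,a_1,\dots]$, as in \cite{cf,hw,per}. The continuant $\langle W\rangle$ of a word $W=a_1\cdots a_n$ is the denominator of $[0,a_1,\dots,a_n]$, and is $1$ for the empty word. It is unchanged when $W$ is reversed, and does not decrease when $W$ is extended.

Write $\Gamma=PSL(2,\mathbb Z)$, $\Theta=\Theta_\alpha$ and $\Delta_\beta=|\beta-\beta^\sigma|$. All elements of $\Theta$ have the same discriminant. Hence, for each $\delta>0$, only finitely many $\beta\in\Theta$ modulo $\mathbb Z$ have $\Delta_\beta\ge\delta$.

Replacing $\Theta$ by $-\Theta$ does not change the spectrum, so we may take $\alpha=[\overline{b_1,\dots,b_s}]$. Extend $(b_i)$ periodically to $i\in\mathbb Z$, and put
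$$\alpha_i=[b_i,b_{i+1},\dots],\qquad\text{so that}\qquad\alpha_i^\sigma=-[0,b_{i-1},b_{i-2},\dots].$$
At least one of $\pm\alpha_i$ lies in $\Theta$. Conversely, suppose that $\beta\in\Theta$ and $\Delta_\beta>2$. An integer translation puts the smaller of $\beta,\beta^\sigma$ in $(-1,0)$, and the larger is then reduced. By the theorems of Galois and Serret,
\begin{equation}\label{red}
\{\beta,\beta^\sigma\}=k\pm\{\alpha_i,\alpha_i^\sigma\}\quad\text{for some }i,k\in\mathbb Z.
\end{equation}
With Perron's formula $1/L(\alpha)=\max_i(\alpha_i-\alpha_i^\sigma)$, this gives
$$\mu:=\max_{\beta\in\Theta}\Delta_\beta=\frac1{L(\alpha)},\qquad\sqrt5\le\mu<b(\alpha)+2.$$

A \emph{cusp} is an element $r=p/q$ of $\mathbb Q\cup\{\infty\}$, written in lowest terms with $q\ge0$ and $\infty=1/0$. Likewise we write $r'=p'/q'$ and $r_i=p_i/q_i$. Define
$$d(r,r')=|pq'-p'q|,\qquad h_r(x,y)=\frac{|x-y|}{|qx-p|\,|qy-p|},$$
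$$V(x,y;z,z')=\frac{|x-z|\,|y-z'|}{|x-y|\,|z-z'|}.$$
These are extended by continuity when $x$ or $y$ is $\infty$, and $h_r(x,y)=\infty$ if $r\in\{x,y\}$. All three are invariant under $PGL(2,\mathbb Z)$ acting on all the variables. For $\beta\in\Theta$, put
$$h_r(\beta)=h_r(\beta,\beta^\sigma),\qquad V_\beta(x,y)=V(x,y;\beta,\beta^\sigma)=V_{\beta^\sigma}(y,x),$$
and let $V_\Theta=\inf_{\beta\in\Theta}V_\beta$. Thus $c_\alpha\xi=2\liminf_{\Delta_\beta\to0}V_\beta(\xi,\infty)$. Since $h_\infty(\beta)=\Delta_\beta$ and $\Gamma$ is transitive on cusps,
\begin{equation}\label{height}
h_r(\beta)\le\mu\quad\text{for every cusp $r$ and every }\beta\in\Theta.
\end{equation}
In particular, for $r\in\mathbb Q$,
\begin{equation}\label{rat}
V_\beta(r,\infty)\bigl(1+V_\beta(r,\infty)\bigr)\ge\frac{|r-\beta|\,|r-\beta^\sigma|}{\Delta_\beta^2}\ge\frac1{\mu q^2\Delta_\beta}.
\end{equation}

The first lemma says that frequent large partial quotients prevent good approximation by $\Theta$.

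\begin{lemma}\label{chain}
Let $x\in\mathbb R$ and $\beta\in\Theta$ satisfy $V_\beta(x,\infty)\le1/100$. Let $r_0,\dots,r_k$ be cusps such that $|r_0-x|\ge|\beta^\sigma-x|$, $|r_k-x|\le|\beta-x|$, and $h_{r_i}(x,\infty)\ge5h_{r_i}(\beta)$ for all $i$. Then there is an $i$ with $r_i\ne r_{i+1}$ and
$$V_\beta(x,\infty)\ge\frac1{9\,h_{r_i}(\beta)\,h_{r_{i+1}}(\beta)\,d(r_i,r_{i+1})^2}.$$
\end{lemma}

\begin{proof}
Put $u=|\beta-x|$, $v=|\beta^\sigma-x|$, $t_i=|r_i-x|$ and $\Delta=\Delta_\beta$. Then $0<u\le0.01\Delta$ and $0.99\Delta\le v\le1.01\Delta$. For $r_i\neq\infty$ we have
$$h_{r_i}(\beta)\ge\frac{\Delta}{q_i^2(t_i+u)(t_i+v)}.$$
If $u<t_i<v$, this exceeds $1/(5q_i^2t_i)=h_{r_i}(x,\infty)/5$, which is excluded. Hence $t_i\ge v$ and $t_{i+1}\le u$ for some $i$. Put $e=|q_ix-p_i|$. Then, also when $r_i=\infty$,
$$h_{r_i}(\beta)\ge\frac{\Delta}{4e^2},\qquad h_{r_{i+1}}(\beta)\ge\frac1{2.04\,uq_{i+1}^2},\qquad d(r_i,r_{i+1})\ge0.98\,eq_{i+1}.$$
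So $h_{r_i}(\beta)h_{r_{i+1}}(\beta)d(r_i,r_{i+1})^2\ge\Delta/(9u)$.
\end{proof}

\begin{lemma}\label{glue}
Let $(x_n,y_n)$ be pairs of distinct cusps with $V_\Theta(x_n,y_n)\to\rho<1$. Then $2\rho\in Sp_\alpha$.
\end{lemma}

\begin{proof}
We first show that, for distinct cusps $r,z,w$ with $h_r(z,w)\ge4\mu$,
\begin{equation}\label{concat}
V_\beta(z,w)\ge\Bigl(1-\frac{4\mu}{h_r(z,w)}\Bigr)\min\{1,V_\beta(z,r),V_\beta(r,w)\}.
\end{equation}
We may assume $r=\infty$ and $V_\beta(z,w)\le1$. Put $T=|z-w|$. The numbers $|z-\beta|$ and $|w-\beta^\sigma|$ have sum at least $T-\mu$ and product at most $T\mu$. So the smaller is at most $3\mu$ and the larger is at least $T-4\mu$. This gives \eqref{concat}.

We now define rationals $z_n$, starting from $z_1=0$. Given $z_n$, choose $\gamma\in\Theta$ with $V_\gamma(x_n,y_n)<\rho_n:=V_\Theta(x_n,y_n)+2^{-n}$. Let $g$ run through the elements of $\Gamma$ with $gy_n=z_n$. They form a coset of a parabolic subgroup, so $gx_n\to z_n$, $\Delta_{g\gamma}\to0$, and
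$$V_{g\gamma}(gx_n,\infty)=V_\gamma(x_n,g^{-1}\infty)\to V_\gamma(x_n,y_n).$$
We can therefore choose $\beta_n=g\gamma$ and $z_{n+1}=gx_n\neq z_n$, as near to $z_n$ as we wish, with
$$\Delta_{\beta_n}<2^{-n},\qquad V_{\beta_n}(z_{n+1},\infty)<\rho_n,\qquad h_{z_n}(z_{n+1},\infty)\ge2^{n+2}\mu.$$
Let $|z_{n+1}-z_n|$ decrease so fast that $\xi=\lim z_n$ is a Liouville number and $V_{\beta_n}(\xi,\infty)<\rho_n$ for all $n$. Then $\xi\notin\mathbb Q\cup\Theta$ and $c_\alpha\xi\le2\rho$.

On the other hand, repeated use of \eqref{concat} gives, for all $\beta$ and $N$,
$$V_\beta(\xi,\infty)\ge(1-2^{1-N})\min\Bigl\{1,\ V_\beta(z_N,\infty),\ \inf_{n\ge N}V_\Theta(x_n,y_n)\Bigr\}.$$
By \eqref{rat}, $V_\beta(z_N,\infty)\to\infty$ as $\Delta_\beta\to0$. Letting first $\Delta_\beta\to0$ and then $N\to\infty$, we obtain $c_\alpha\xi\ge2\rho$.
\end{proof}

For example, $V_\Theta(0,\infty)\le V_\alpha(0,\infty)<1$. So the lemma and \eqref{rat} give $K_\alpha\ge2V_\Theta(0,\infty)\ge\mu^{-2}$.

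\begin{lemma}\label{dir}
Let $Q\ge2$, $r\in\mathbb Q$ and $z\in\mathbb R$, with $q^2|z-r|\le1$. Then some $r'\in\mathbb Q$ satisfies
$$d(r,r')\le Q,\qquad q'|z-r'|\le\frac{q|z-r|}Q,\qquad|z-r'|\le\frac{2q^2|z-r|^2}Q.$$
\end{lemma}

\begin{proof}
Put $e=|qz-p|$. If $e=0$, take $r'=r$. Otherwise Minkowski's linear forms theorem gives coprime integers $p',q'$ with $q'\ge0$, $|pq'-p'q|\le Q$ and $|q'z-p'|\le e/Q$. The last inequality excludes $q'=0$ and $r'=r$. Hence $1\le d(r,r')\le q'e+qe/Q\le q'e+\frac12$. So $q'\ge1/(2e)$, which gives the third assertion.
\end{proof}

\section{A lower bound for Hall's ray}

In this section we prove Theorem \ref{main1}. Lemma \ref{glue}, with $x_n\to\alpha$ and $y_n=\infty$, shows that $0\in Sp_\alpha$. Fix $\rho$ with $0<2\rho\le10^{-24}\mu^{-4}$. Define $\omega$, $Q$ and $\kappa$ by
$$\omega=\rho\mu^2=\frac1{1000Q^2},\qquad\kappa=\frac1{4\cdot10^6}.$$
Then $Q\ge4\cdot10^{10}\mu>6400\mu/\kappa$. For $r\in\mathbb Q$, put $\delta_r=1/(20\mu q^2)$.

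Call a rational $x$ \emph{admissible} if there is a chain $\infty=r_0,r_1,\dots,r_k=x$ such that, for $1\le i\le k$,
$$r_i\in\mathbb Q,\qquad d(r_{i-1},r_i)\le Q,\qquad|x-r_i|\le\delta_{r_i}.$$

\begin{lemma}\label{steer}
Let $I,J$ be compact intervals with $|I||J|\ge\kappa$ and $|I|,|J|\ge\kappa/\mu$. Let $f:I\to J$ be a homeomorphism such that the Lipschitz constants of $f$ and $f^{-1}$ have product at most $8$. Then, for some $x\in I$, both $x$ and $f(x)$ are limits of admissible rationals.
\end{lemma}

\begin{proof}
By symmetry, assume $|J|\le|I|$. Extend $f$ to a homeomorphism of $\mathbb R$ with slope $\pm|J|/|I|$ outside $I$. This changes neither Lipschitz constant. Put $f_k=f$ for odd $k$ and $f_k=f^{-1}$ for even $k$, and let $\lambda_k$ be the Lipschitz constant of $f_k$. Then $\lambda_k\lambda_{k+1}\le8$ and $\lambda_1\le8|J|/|I|$.

The middle third of $J$ contains a rational $r_1$ with $q_1\le1+3/|J|\le Q$. We have
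$$S:=\lambda_1q_1^2\le16\frac{|J|}{|I|}\Bigl(1+\frac9{|J|^2}\Bigr)\le\frac{160}\kappa\le\frac Q{40\mu}.$$
Dirichlet's theorem gives $r_2$ with $q_2\le Q$ and $|r_2-f^{-1}(r_1)|\le1/(q_2Q)$. We construct $r_3,r_4,\dots$ so that the numbers
$$e_k=|f_k(r_{k+1})-r_k|,\qquad E_k=\lambda_{k+1}q_k^2q_{k+1}^2e_k^2$$
satisfy
\begin{equation}\label{ind}
q_k^2e_k\le S/Q,\qquad E_k\le S/2.
\end{equation}
For $k=1$ this follows from $e_1\le\lambda_1/(q_2Q)$. Assume it for $k$, and let $r_{k+2}$ be given by Lemma \ref{dir} for $r=r_k$ and $z=f_k(r_{k+1})$. Since $e_{k+1}\le\lambda_{k+1}|z-r_{k+2}|$, that lemma yields
$$q_{k+1}^2e_{k+1}\le2E_k/Q,\qquad E_{k+1}\le8E_k/Q^2.$$
So \eqref{ind} holds for $k+1$.

The lemma also gives $|z-r_{k+2}|\le e_k/32$. Hence $e_{k+1}\le\lambda_{k+1}e_k/32$, $e_{k+2}\le e_k/4$, and $|r_{k+2}-r_k|\le\frac{33}{32}e_k$. Summing, we get
$$|r_{k+2j}-r_k|\le2e_k\le\delta_{r_k}\qquad(j\ge0).$$
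Thus $r_2,r_4,\dots$ and $r_1,r_3,\dots$ are sequences of admissible rationals. They converge to limits $x$ and $y$ with $f(x)=y$. Finally, $|I|\ge\sqrt\kappa$ gives
$$|y-r_1|\le2e_1\le\frac{16|J|}{|I|Q}\le\frac{|J|}3.$$
So $y\in J$ and $x\in I$.
\end{proof}

We next find the function to which this lemma will be applied. Put
$$\Theta^*=\{\beta\in\Theta:\Delta_\beta>\mu/5\}.$$
For $\beta\in\Theta^*$ and $r\in\mathbb Q$ we have
\begin{equation}\label{sep}
|r-\beta|\ge\frac1{2\mu q^2}=10\delta_r.
\end{equation}
This follows from \eqref{height} if $|r-\beta|\le\Delta_\beta$, and from $\mu/5\ge1/\mu$ otherwise.

Call $(r,\beta)$ a \emph{close pair} if $\beta\in\Theta^*$, $1\le q\le3Q$ and $|r-\beta|\le1/Q$. For a close pair and $|x-r|\le2\delta_r$, put
$$u=|x-\beta|,\qquad\tau=\frac{\rho\Delta_\beta}u,\qquad T_\beta(x)=\frac{|x-\beta^\sigma|}{1-\tau}.$$
By \eqref{sep}, $0.8|r-\beta|\le u\le1.2|r-\beta|$ and $\tau\le2.5\,\omega q^2\le0.0225$. It follows that $T_\beta(x)\le1.1\mu$ and
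\begin{equation}\label{Test}
-u+0.99\frac{\rho\Delta_\beta^2}u\le T_\beta(x)-\Delta_\beta\le u+1.03\frac{\rho\Delta_\beta^2}u.
\end{equation}
Moreover,
\begin{equation}\label{Vtau}
V_\beta(x,y)=\frac\rho\tau\cdot\frac{|y-\beta^\sigma|}{|y-x|}\ge\frac\rho\tau\Bigl(1-\frac{|x-\beta^\sigma|}{|y-x|}\Bigr).
\end{equation}
Therefore
\begin{equation}\label{thr}
V_\beta(x,y)\ge\rho\qquad\text{if }|y-x|\ge T_\beta(x),
\end{equation}
and $V_\beta(x,y)=\rho$ if $\beta^\sigma>\beta$ and $y=x+T_\beta(x)$.

For $N\in\{Q,3Q\}$, let $M(N)$ be the maximum of $T_\beta(x)$ over all triples $(r,\beta,x)$ with $(r,\beta)$ close, $q\le N$ and $|x-r|\le\delta_r$. It is attained, since there are finitely many close pairs up to integer translation.

\begin{lemma}\label{ext}
We have $M(3Q)\ge M(Q)>\mu$. For some $N\in\{Q,3Q\}$, the maximum $M(N)$ is attained by a triple $(r,\beta,x_0)$ with
$$\Delta_\beta\ge0.97\mu,\qquad|r-\beta|\le\frac5{qQ}.$$
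\end{lemma}

\begin{proof}
Take $\gamma\in\Theta$ with $\Delta_\gamma=\mu$, and $r$ with $q\le Q$ and $|r-\gamma|\le1/(qQ)$. By \eqref{sep}, $q\ge Q/(2\mu)$, so $|r-\gamma|\le2\mu/Q^2$. Now \eqref{Test} gives
$$M(Q)\ge T_\gamma(r)\ge\mu+\frac1{3000\mu}.$$

Consider any triple $(r,\beta,x_0)$ attaining $M(N)$, for either $N$, and put $u=|x_0-\beta|$. Then $\Delta_\beta\ge(1-\tau)\mu-u\ge0.97\mu$. Since $u\le1.2/Q$, \eqref{Test} gives $\omega/u\ge1/(4000\mu)$, and so $u\le0.01\,\omega/u$. Using \eqref{Test} again, with $u\ge0.9|r-\beta|$, we get
\begin{equation}\label{Mup}
M(N)-\Delta_\beta\le\frac{1.2\,\omega}{|r-\beta|}.
\end{equation}

Now let $N=Q$, and suppose that $|r-\beta|>5/(qQ)$. Choose $r_1$ with $q_1\le3Q$ and $u_1:=|r_1-\beta|\le1/(3q_1Q)$. Then $r_1\ne r$, so $|r-r_1|\ge1/(q_1Q)\ge3u_1$ and $|r-\beta|\ge2u_1$. In particular $u_1\le u$, so $u_1\le0.01\,\omega/u_1$. By \eqref{Test} and \eqref{Mup},
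$$T_\beta(r_1)\ge\Delta_\beta+0.9\,\omega/u_1\ge M(Q)+0.3\,\omega/u_1.$$
This forces $q_1>Q$. Hence $u_1\le1/(3Q^2)$ and $M(3Q)\ge\mu+0.9\,\omega Q^2$. By \eqref{Mup}, every triple attaining $M(3Q)$ then has $|r-\beta|\le4/(3Q^2)\le4/(qQ)$.
\end{proof}

Fix such a triple $(r,\beta,x_0)$. Replacing $\Theta$ by $-\Theta$ if necessary, assume $\beta^\sigma>\beta$. Write $\delta=\delta_r$, and choose $g\in\Gamma$ with $gr=\infty$. Let $\mathcal C$ be the finite set of $\gamma$ such that $(r,\gamma)$ is close and $\gamma^\sigma>\gamma$.

\begin{lemma}\label{sol}
There are real numbers $x,y$ such that $gx$ and $y$ are limits of admissible rationals, $\delta\le|x-r|\le2\delta$, and
$$y-x=\max_{\gamma\in\mathcal C}T_\gamma(x)\ge M(Q).$$
\end{lemma}

\begin{proof}
Put $x(t)=r+t\operatorname{sgn}(\beta-r)$ for $|t|\le2\delta$. For $\gamma\in\mathcal C$, put $F_\gamma(t)=x(t)+T_\gamma(x(t))$. Write $x(t)=\gamma\pm u$ with $u>0$; by \eqref{sep} the sign does not depend on $t$. Then
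$$F_\gamma(t)=\gamma+(1\mp\rho)\Delta_\gamma\Bigl(1+\frac{\rho\Delta_\gamma}{u-\rho\Delta_\gamma}\Bigr).$$
So each $F_\gamma$ is convex, and so is $F=\max_{\gamma\in\mathcal C}F_\gamma$. For $\gamma=\beta$ we have $u=|r-\beta|-t$, and Lemma \ref{ext} gives
$$F_\beta'(t)\ge\frac{0.6\,\omega}{|r-\beta|^2}\ge\lambda:=\frac{q^2}{50000}.$$
By \eqref{sep} and Lemma \ref{ext}, $q\ge Q/(10\mu)$, so $\lambda>1$. Hence $T_\beta(x(t))$ is strictly increasing, and $x_0=x(\delta)$. By maximality of the triple, $F(\delta)=F_\beta(\delta)$. Since $F\ge F_\beta$ and $F$ is convex, its right derivative $F'$ is at least $\lambda$ on $[\delta,2\delta)$. Also
\begin{equation}\label{range}
M(Q)\le F(t)-x(t)\le1.1\mu\qquad(\delta\le t\le2\delta).
\end{equation}

The conditions $2^j\lambda\le F'<2^{j+1}\lambda$, for $j\ge0$, divide $[\delta,2\delta)$ into intervals. As $\sum2^{-j/2}<4$, one of them has length at least $2^{-j/2}\delta/4$. Let $I_0$ be its closure, and put $I=g(x(I_0))$ and $J=F(I_0)$. Since $|g'(x(t))|=1/(q^2t^2)$, we have
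$$|I|\ge\frac{|I_0|}{4q^2\delta^2}\ge2^{-j/2}\mu,\qquad|J|\ge\frac{2^{j/2}\lambda\delta}4=\frac{2^{j/2}\kappa}\mu.$$
Thus $|I||J|\ge\kappa$. By \eqref{range}, $|J|\le\mu$, so both lengths are at least $\kappa/\mu$. Inside $I_0$, $F'$ varies by a factor at most $2$, and $|g'(x(t))|$ by a factor at most $4$. So Lemma \ref{steer} applies to the map $g(x(t))\mapsto F(t)$. It gives a $t\in I_0$ for which $x=x(t)$ and $y=F(t)$ have the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Take $x,y$ from Lemma \ref{sol}. Choose admissible rationals $w_n\to gx$ and $y_n\to y$, and put $x_n=g^{-1}w_n$. By Lemma \ref{glue}, it is enough to prove that $V_\Theta(x_n,y_n)\to\rho$. This follows from the next two claims.

\begin{claim}
$\inf_{\gamma\in\Theta^*}V_\gamma(x_n,y_n)\to\rho$.
\end{claim}

\begin{proof}
The set $\Theta^*$ is finite modulo $\mathbb Z$. So near $(x,y)$ the infimum is a minimum of finitely many continuous functions, and it suffices to evaluate it at $(x,y)$. Considering the first links in the chains of the $y_n$, we find a rational $r'$ with $q'\le Q$ and $|y-r'|\le\delta_{r'}$. There are four cases for $\gamma\in\Theta^*$.
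\begin{enumerate}
\item[(i)] $\gamma\in\mathcal C$. Then $V_\gamma(x,y)\ge\rho$ by \eqref{thr}, with equality when $T_\gamma(x)=y-x$. This happens for at least one $\gamma$.
\item[(ii)] $(r,\gamma)$ is close and $\gamma^\sigma<\gamma$. Then $\gamma^\sigma<x<y$, and the equality in \eqref{Vtau} gives $V_\gamma(x,y)>\rho$.
\item[(iii)] $(r',\gamma^\sigma)$ is close. Then $T_{\gamma^\sigma}(y)\le M(Q)\le y-x$. By \eqref{thr}, $V_\gamma(x,y)=V_{\gamma^\sigma}(y,x)\ge\rho$.
\item[(iv)] Neither pair is close. By \eqref{sep}, both $|x-\gamma|$ and $|y-\gamma^\sigma|$ are at least $0.8/Q$. So $V_\gamma(x,y)\ge0.64/(1.1\mu^2Q^2)>\rho$.\qedhere
\end{enumerate}
\end{proof}

\begin{claim}
For large $n$, we have $V_\gamma(x_n,y_n)>\rho$ for all $\gamma\in\Theta\setminus\Theta^*$.
\end{claim}

\begin{proof}
Reverse the chain of $y_n$, and append the image under $g^{-1}$ of the chain of $w_n$. This gives cusps
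$$y_n,\dots,\infty,r,\dots,x_n,$$
and consecutive ones have $d\le3Q$. We check that $h_c(x_n,y_n)\ge5h_c(\gamma)$ for each $c$ in this list.

For large $n$ we have $h_\infty(x_n,y_n)=y_n-x_n>\mu\ge5\Delta_\gamma$. At the other cusps it suffices, by \eqref{height}, to show that $h_c(x_n,y_n)\ge5\mu$. For $c=r$ and large $n$, this follows from
$$h_r(x,y)\ge10\mu\,\frac{y-x}{y-x+2\delta}>5\mu.$$
If $c$ is a rational in the chain of $y_n$, then $|y_n-c|\le\delta_c\le y_n-x_n$, so
$$h_c(x_n,y_n)=h_c(y_n,\infty)\frac{|x_n-y_n|}{|x_n-c|}\ge10\mu.$$
The same argument applies to the chain of $w_n$ and the pair $(gy_n,w_n)$, because $|w_n-gy_n|=h_r(x_n,y_n)>1$.

Now move $y_n$ to $\infty$ by an element of $\Gamma$, and apply Lemma \ref{chain}. We obtain
\[V_\gamma(x_n,y_n)\ge\min\Bigl\{\frac1{100},\frac1{81\mu^2Q^2}\Bigr\}>\rho.\qedhere\]
\end{proof}

Hence $2\rho\in Sp_\alpha$, and the theorem is proved.
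\end{proof}

\section{Optimality of the exponent}

In Section 3, the number $y$ could be moved through an interval of length $\gg1/\mu$. This interval had to contain a fraction with denominator at most $Q$. Such fractions leave gaps of length $1/Q$ next to the integers. To prove Theorem \ref{main2}, we take $Q$ to be a small multiple of $\mu$ and build $\alpha$ so that the relevant intervals fall into these gaps.

The parameters are now chosen afresh. Let $\Lambda$ be a sufficiently large absolute integer constant, and let the integer $Q$ be sufficiently large in terms of $\Lambda$. Constants implied by $O(\cdot)$ depend on neither. Put
$$A=\Lambda Q,\quad m=10^4A,\quad\omega=\frac{200}{Q^2},\quad\rho=\frac\omega{m^2},\quad R=10^8,\quad\eta=\frac1{10RQ}.$$
We shall construct $\alpha$ with $b(\alpha)\le m$ and
\begin{equation}\label{gap}
Sp_\alpha\cap\bigl(2(1-\eta)\rho,\ 2(1+\eta)\rho\bigr)=\emptyset.
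\end{equation}

Let $\mathcal F$ be the set of rationals with denominator at most $Q$. Put
$$U_r=\Bigl[r-\frac1{Aq^2},\,r+\frac1{Aq^2}\Bigr],\qquad U=\bigcup_{r\in\mathcal F}U_r.$$
A pair $(r,r')\in\mathcal F^2$ with $r'-r\ge A$ is called \emph{short} if $k<r<r'<k+m$ for some integer $k$, and \emph{long} otherwise. Both classes are preserved, up to the order of the entries, by the maps $z\mapsto k\pm z$ with $k\in\mathbb Z$. A long pair has $r'-r\ge m-1$.

\begin{lemma}\label{kill}
For every short pair $(r,r')$ there are $z,z'\in\mathbb R\setminus U$, with $A/2\le z'-z\le m$, that have the following property. If $|\zeta-z|$ and $|\zeta'-z'|$ are at most $2/(AQ^2)$, then
\begin{enumerate}
\item[(a)] $V(x,y;\zeta,\zeta')\le(1-\eta)\rho$ for $(x,y)\in U_r\times U_{r'}$;
\item[(b)] both $V(x,y;\zeta,\zeta')$ and $V(x,y;\zeta',\zeta)$ are at least $(1+\eta)\rho$ whenever $(x,y)\in U_t\times U_{t'}$ for a long pair $(t,t')$.
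\end{enumerate}
\end{lemma}

\begin{proof}
Each of $z,z'$ will have the form $c\pm\theta/(nQ)$, where $c\in\mathcal F$ has denominator $n$ and $10^{-6}\le\theta\le1/4$. If $\zeta$ is within $2/(AQ^2)$ of such a number, then
\begin{equation}\label{dist}
\begin{aligned}
|x-\zeta|&=\frac\theta{nQ}\Bigl(1+O\Bigl(\frac1{\Lambda n}\Bigr)\Bigr)&&\text{for }x\in U_c,\\
|x-\zeta|&\ge\frac1{2nQ}&&\text{for }x\in U\setminus U_c.
\end{aligned}
\end{equation}
Indeed, the error in the first line is at most $3/(An^2)$. If $x\in U_{c'}$, where $c'\ne c$ has denominator $n'\le Q$, then $|x-\zeta|\ge(\frac34-\frac3\Lambda)/(nn')$. In particular $z,z'\notin U$, and $\zeta,\zeta'$ are at distance at least $10^{-7}Q^{-2}$ from $U$. Our choices will also satisfy $0<\zeta'-\zeta\le m$.

We first simplify (b). Since $|x-\zeta'|+|y-\zeta|\ge y-x$, we have
$$V(x,y;\zeta',\zeta)\ge\frac{10^{-7}}{2mQ^2}>2\rho.$$
Put $X=|x-\zeta|$ and $Y=|y-\zeta'|$. If $V(x,y;\zeta,\zeta')\le2\rho$, then $XY\le2\omega(y-x)/m$, and so $X+Y=O((y-x)/m)$. As $y-x\le m+X+Y$, we get $y-x\le m+O(1)$. Because $1/m=O(1/(\Lambda Q))$, assertion (b) will therefore follow from
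\begin{equation}\label{prod}
XY\ge\Bigl(1+\frac1{8RQ}\Bigr)\omega.
\end{equation}

After an integer translation, $r=u$ and $r'=m-v$, where $u,v\in\mathcal F$ are positive, with denominators $q,q'$. If $u+v>3R$, we choose the translation so that $u,v\ge R$. Every long pair $(t,t')$ has $t\le0$ or $t'\ge m$. There are two cases.

\medskip
(1) \emph{Suppose that $v\ge Rq/Q$ and $u\ge Rq'/Q$.} Take
$$z=u+\frac{10^{-4}}{qQ},\qquad z'=m-v-\frac{10^{-4}}{q'Q}.$$
On $U_r\times U_{r'}$, \eqref{dist} gives
$$V(x,y;\zeta,\zeta')\le\frac{2\cdot10^{-8}}{Q^2(A/2)^2}=\frac8{m^2Q^2},$$
which proves (a). For a long pair with $t'\ge m$, we have $Y\ge v/2\ge Rq/(2Q)$ and $X\ge10^{-4}/(2qQ)$. So $XY>2\omega$. The case $t\le0$ is symmetric.

\medskip
(2) \emph{Suppose that one of these two inequalities fails.} Reflecting in $m/2$ if necessary, assume $v<Rq/Q$. Then $v<R$, so $u+v\le3R$. Put
$$w=\begin{cases}\lceil Rq/Q\rceil&\text{if }Rq>Q,\\ 1/\lfloor Q/(Rq)\rfloor&\text{if }Rq\le Q.\end{cases}$$
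Then $w\in\mathcal F$ and $Rq/Q\le w\le2Rq/Q$. Let $j$ be the denominator of $w$, and take
$$z'=m-w-\frac1{4jQ},\qquad\ell=m-\frac1{2Q}-z',\qquad z=u+\frac\omega\ell.$$
We have $Rq/2\le Q\ell\le2Rq$. So $z$ has the required form, with $\theta=200q/(Q\ell)\in[10^{-6},4\cdot10^{-6}]$.

Let $(x,y)\in U_r\times U_{r'}$. Since $1/Q\le v<w$, we have $Y\le\ell-1/(3Q)$. By \eqref{dist},
$$XY\le\omega\Bigl(1+O\Bigl(\frac1{\Lambda q}\Bigr)\Bigr)\Bigl(1-\frac1{6Rq}\Bigr)\le\Bigl(1-\frac1{8RQ}\Bigr)\omega.$$
Both $y-x$ and $\zeta'-\zeta$ are $m+O(1)$, so (a) follows.

Now let $(x,y)\in U_t\times U_{t'}$ with $(t,t')$ long. If $t'\ge m$, then $Y\ge\ell+1/(3Q)$. By \eqref{dist},
$$XY\ge\omega\Bigl(1-O\Bigl(\frac1{\Lambda q}\Bigr)\Bigr)\Bigl(1+\frac1{6Rq}\Bigr),$$
which implies \eqref{prod}.

If $t'<m$, then $t\le0$. So $X\ge u/2\ge1/(2q)$, while $Y\ge1/(5jQ)$ by \eqref{dist}. When $Rq\le Q$, this gives $XY\ge R/(10Q^2)>2\omega$. When $Rq>Q$, we have $j=1$ and $w\ge2$. As the pair is long, $t\le-1$ or $t'\ge m-1$, so one of $X,Y$ is at least $1/2$. Hence $XY\ge1/(10Q)>2\omega$. This proves \eqref{prod} in all cases.
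\end{proof}

\begin{lemma}\label{word}
If $z\in\mathbb R\setminus U$, there are $e_1,\dots,e_k\in\{1,\dots,A\}$ such that every infinite continued fraction $[\lfloor z\rfloor,e_1,\dots,e_k,\dots]$ is within $2/(AQ^2)$ of $z$.
\end{lemma}

\begin{proof}
Let $z=[e_0,e_1,\dots]$. If this expansion is infinite and $e_i\le A$ for all $i\ge1$, truncate it far enough. Otherwise let $p/q=[e_0,\dots,e_l]$ be the first convergent that equals $z$ or is followed by a partial quotient larger than $A$. Then $|z-p/q|\le1/(Aq^2)$, so $q>Q$. Every number $[e_0,\dots,e_l,A,\dots]$ is also within $1/(Aq^2)$ of $p/q$.
\end{proof}

We now define $\alpha$. Fix $N$ such that every word of length $N$ has continuant larger than $mQ$. We use two finite families of words.

\emph{First kind.} There are finitely many short pairs up to integer translation. For each of them, take $z,z'$ from Lemma \ref{kill}. Lemma \ref{word} gives initial segments $[c_0,c_1,\dots,c_l]$ for $-z$ and $[e_0,e_1,\dots,e_k]$ for $z'$. Form the word
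$$c_l,\dots,c_1,\ c_0+e_0,\ e_1,\dots,e_k.$$
Its central letter $c_0+e_0$ lies in $[1,m]$, and the other letters are at most $A$.

\emph{Second kind.} Take all words $b\,W\,b'$ where $1\le b,b'\le m/10$, and $W$ has length at most $N$, letters at most $A$, and $\langle W\rangle>Q$.

Concatenate all these words, following each with $N$ letters $1$. Add one more $1$ if needed to make the length odd. Let $\alpha$ be the purely periodic continued fraction with this period. Then $b(\alpha)\le m$. Since $\alpha$ is fixed by an integer matrix of determinant $-1$, the set $\Theta$ is invariant under $PGL(2,\mathbb Z)$.

\begin{lemma}\label{prop}
The set $\Theta$ has the following properties.
\begin{enumerate}
\item[(i)] For every short pair $(r,r')$, some $\beta\in\Theta$ with $\Delta_\beta\ge1$ satisfies $V_\beta\le(1-\eta)\rho$ on $U_r\times U_{r'}$.
\item[(ii)] If $\Delta_\beta>m/6$ and $(t,t')$ is long, then $V_\beta$ and $V_{\beta^\sigma}$ are at least $(1+\eta)\rho$ on $U_t\times U_{t'}$.
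\item[(iii)] If $r\ne r'$ are cusps and $h_r(\beta),h_{r'}(\beta)>3A$, then $d(r,r')>Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b_i$ is the central letter of a word of the first kind, then $(\alpha_i^\sigma-c_0,\alpha_i-c_0)$ is a pair $(\zeta,\zeta')$ as in Lemma \ref{kill}. This proves (i). Every letter larger than $m/10$ is such a central letter, so (ii) follows from \eqref{red}.

For (iii), we may assume by invariance and \eqref{red} that $r=\infty$ and $\beta=\alpha_i$, with $b_i>A$. One of $\beta,\beta^\sigma$ is at distance at least $\Delta_\beta/2$ from $r'$. So the other is at distance less than $2/(3Aq'^2)$. By Legendre's theorem, $r'$ is a convergent of $\beta$, or $-r'$ is a convergent of $-\beta^\sigma$. The next partial quotient exceeds $3A/2-2\ge A$.

Thus $d(r,r')=q'$ is the continuant of a block of $(b_i)$ that lies between two letters larger than $A$. Such a block contains $N$ letters $1$, or the part $W$ of a word of the second kind. So $q'>Q$.
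\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $\xi=[a_0,a_1,\dots]\notin\mathbb Q\cup\Theta$ satisfy $c_\alpha\xi>2(1-\eta)\rho$. To prove \eqref{gap}, we must show that $c_\alpha\xi\ge2(1+\eta)\rho$.

Put $r_n=[a_0,\dots,a_{n-1}]$, and let $g_n\in PGL(2,\mathbb Z)$ be the inverse of $z\mapsto[a_0,\dots,a_{n-1},z]$. Then $g_nr_n=\infty$, and
$$x_n:=g_n\infty=-[0,a_{n-1},\dots,a_1],\qquad y_n:=g_n\xi=[a_n,a_{n+1},\dots].$$
Only finitely many $\beta\in\Theta$ have $V_\beta(\xi,\infty)\le(1-\eta)\rho$. For each of them, $\Delta_{g_n\beta}=h_{r_n}(\beta)\to0$, because $\xi\notin\Theta$. So for all large $n$,
\begin{equation}\label{far}
V_\beta(x_n,y_n)>(1-\eta)\rho\qquad\text{for every $\beta\in\Theta$ with }\Delta_\beta\ge1.
\end{equation}

\begin{claim}
Sufficiently far out in the expansion of $\xi$, every block with letters at most $A$ has continuant at most $Q$.
\end{claim}

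\begin{proof}
Suppose that $W=a_n\cdots a_l$ is a counterexample with $n$ large. By shortening or extending it, we may assume that either it has length $N$, or it is shorter and $a_{n-1},a_{l+1}>A$. Put $b=\min(a_{n-1},m/10)$ and $b'=\min(a_{l+1},m/10)$. The word $b\,W\,b'$ gives a $\gamma\in\Theta$ with $\gamma=[W,b',\dots]$ and $\gamma^\sigma=-[0,b,\dots]$. Then $\Delta_\gamma>1$, and
\begin{align*}
V_{\gamma^\sigma}(x_n,y_n)&\le|x_n-\gamma^\sigma|\,\Bigl|\frac1{y_n}-\frac1\gamma\Bigr|\\
&\le\frac{|x_n-\gamma^\sigma|\;\bigl|[0,a_{l+1},\dots]-[0,b',\dots]\bigr|}{\langle W\rangle^2}.
\end{align*}
If $W$ has length $N$, this is at most $1/(mQ)^2$. Otherwise each factor in the numerator is at most $\max(10/m,A^{-2})=10/m$. In both cases $V_{\gamma^\sigma}(x_n,y_n)\le\rho/2$, contrary to \eqref{far}.
\end{proof}

So infinitely many $n$ have $a_n>A$. List the sufficiently large ones as $n_0<n_1<\cdots$. By the claim,
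$$d(r_{n_i},r_{n_{i+1}})=\langle a_{n_i+1}\cdots a_{n_{i+1}-1}\rangle\le Q.$$
Let $n=n_i$ with $i\ge1$. Truncate the expansions defining $x_n$ and $y_n$ just before $a_{n_{i-1}}$ and $a_{n_{i+1}}$ respectively. This gives $t,t'\in\mathcal F$ with $(x_n,y_n)\in U_t\times U_{t'}$ and $t'-t>A$. By \eqref{far} and Lemma \ref{prop}(i), the pair $(t,t')$ is long. In particular,
$$h_{r_n}(\xi,\infty)=y_n-x_n\ge m-2\ge5m/6.$$

Suppose now that $V_\beta(\xi,\infty)<(1+\eta)\rho$ for some $\beta\in\Theta$ with $2\Delta_\beta\le|\xi-r_{n_1}|$. Lemma \ref{prop}(ii), applied to $g_{n_i}\beta$, shows that $h_{r_{n_i}}(\beta)\le m/6$ for all $i\ge1$. We also have $|\beta^\sigma-\xi|\le|r_{n_1}-\xi|$, and $|r_{n_k}-\xi|\le|\beta-\xi|$ for large $k$. So Lemma \ref{chain} applies to $r_{n_1},\dots,r_{n_k}$. By Lemma \ref{prop}(iii), one of the two heights in its conclusion is at most $3A$. Therefore
$$V_\beta(\xi,\infty)\ge\frac1{9\cdot(m/6)\cdot3A\cdot Q^2}>\frac{2000}{m^2Q^2}=10\rho,$$
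a contradiction. Hence $c_\alpha\xi\ge2(1+\eta)\rho$, and \eqref{gap} holds.

Finally, for large $B$ take $Q=\lfloor B/(10^4\Lambda)\rfloor$. Then $b(\alpha)\le m\le B$, and $Sp_\alpha$ omits $2\rho=400/(mQ)^2\le CB^{-4}$, with $C$ absolute. For the remaining bounded range of $B$, take the golden ratio and enlarge $C$.
\end{proof}

\end{document}
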